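\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\height}{height}
\def\la{\lambda}
\def\La{\Lambda}
\def\de{\delta}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bX{{\mathbb X}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
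\def\bb{{\mathbf b}}
\def\bi{{\mathbf i}}
\def\bj{{\mathbf j}}
\def\bn{{\mathbf n}}
\def\bq{{\mathbf q}}
\def\br{{\mathbf r}}
\def\bs{{\mathbf s}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\into{\hookrightarrow}
\def\onto{\twoheadrightarrow}
\def\ov{\overline}

\begin{document}

\title{A Horn criterion for the $K$-theory of minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which $K$-theoretic Schubert structure constants of a
  minuscule variety of classical type are non-zero. The criterion is
  stated uniformly, in terms of tensor products for the Levi
  subgroup, and it is sufficient in the exceptional types as well.
  The main case is that of maximal orthogonal Grassmannians. Here the
  criterion is an eigenvalue problem for three Hermitian matrices.
  Provided that the corresponding Schubert varieties meet, a
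  structure constant is non-zero if and only if the type A constant
  of the doubled shapes is non-zero.
\end{abstract}

\subjclass[2020]{Primary 14N15; Secondary 05E14, 14M15, 15A42, 19E08}

\maketitle

\section{Introduction}

In this paper we decide which terms occur in a product of Schubert
classes in the $K$-theory of a classical minuscule variety. Let
$X=G/P$ be a minuscule variety over $\C$, with $G$ simply connected.
Its Schubert varieties $X_\la$ are indexed by the straight shapes, or
lower order ideals, in a partially ordered set $\La_X$ of coroots.
Their structure sheaves multiply according to
\[
\cO_\la\cdot\cO_\mu=\sum_\nu(-1)^{|\nu|-|\la|-|\mu|}\,
c^\nu_{\la,\mu}\,\cO_\nu ,
\]
with $c^\nu_{\la,\mu}\geq0$ by a theorem of Brion \cite{Br}. Buch and
Samuel \cite{BS} proved that $c^\nu_{\la,\mu}$ counts the increasing
tableaux of shape $\nu/\la$ that rectify to the minimal increasing
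tableau of shape $\mu$. Rules for Grassmannians of type A and for
maximal orthogonal Grassmannians had been obtained in
\cite{Bu,TY,BR,CTY}.

In cohomology, the non-vanishing of structure constants has a theory
that does not involve counting. By work of Klyachko \cite{Kl} and
Knutson and Tao \cite{KT}, a Littlewood-Richardson coefficient is
non-zero exactly when its three partitions are the spectra of
Hermitian matrices $A$, $B$, and $A+B$. Purbhoo and Sottile \cite{PS}
gave a recursive criterion for all cominuscule varieties, and
Anderson, Richmond, and Yong \cite{ARY} treated the equivariant
cohomology of Grassmannians. Belkale and Kumar \cite{BK2} related the
corresponding eigenvalue problems for symplectic and odd orthogonal
groups to type A. These results do not apply to the constants with
$|\nu|>|\la|+|\mu|$, which are Euler characteristics of varieties of
positive dimension and often vanish when those varieties are
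non-empty.

Let $L$ be the Levi subgroup of $P$, let $\omega$ be the fundamental
weight of $P$, and let $\rho$ be the sum of all fundamental weights.
Write $H$ for the hyperplane class of $X$, and define $N$ by
$K_X=-NH$. The maximal boxes of a straight shape will be called its
\emph{corners}. Throughout the paper we set
\[
\de_1=\la^\vee,\qquad \de_2=\mu^\vee,\qquad \de_3=\nu,
\]
where $\la^\vee$ is the Poincar\'e dual shape of $\la$. We call
$(\la,\mu,\nu)$ \emph{feasible} if
$[X_\la]\cdot[X_\mu]\cdot[X_{\nu^\vee}]\neq0$ in $H^*(X)$. This
condition is necessary for $c^\nu_{\la,\mu}\neq0$, and it is the
condition characterized in \cite{PS}.

\begin{defn}\label{def:cert}
  A \emph{certificate} for $(\la,\mu,\nu)$ is a triple
  $(\chi_1,\chi_2,\chi_3)$ of $L$-dominant weights with the following
  properties.
  \begin{enumerate}
  \item We have $\langle\chi_t+\rho,\theta\rangle<0$ for each $t$ and
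    each corner $\theta$ of $\de_t$.
  \item The tensor product of the irreducible $L$-modules of highest
    weights $\chi_1,\chi_2,\chi_3$ has a component of highest weight
    $\chi_0$ such that $\chi_0+(2N+1)\omega$ is dominant for $G$.
  \end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
  Let $X$ be a minuscule variety. If $(\la,\mu,\nu)$ is feasible and
  has a certificate, then $c^\nu_{\la,\mu}\neq0$. The converse holds
  if $X$ is a Grassmannian of type A, a maximal orthogonal
  Grassmannian, or an even quadric, where $G$ is $\SL_N$,
  $\Spin_{2n+1}$, or $\Spin_{2n+2}$, respectively.
\end{thm}

For $X=\OG(n,2n+1)\cong\OG(n+1,2n+2)$, the boxes of $\La_X$ are the
pairs $[a,b]$ with $1\leq a\leq b\leq n$. The \emph{doubling} $\la^2$
of a shifted shape $\la$ is its union with its reflection in the
diagonal. Our principal result is the following.

\begin{thm}\label{thm:og}
  Let $X=\OG(n,2n+1)$ and let $(\la,\mu,\nu)$ be feasible. The
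  following are equivalent.
  \begin{enumerate}
  \item[(a)] The constant $c^\nu_{\la,\mu}$ is non-zero.
  \item[(b)] The constant $c^{\nu^2}_{\la^2,\mu^2}$ of $\Gr(n,2n)$ is
    non-zero.
  \item[(c)] There exist Hermitian $n\times n$ matrices with
    $A_1+A_2+A_3\leq(2n+\frac12)I$ whose eigenvalues
    $z^t_1\geq\dots\geq z^t_n$ satisfy
    \[
    z^t_a+z^t_b\geq a+b\quad\text{for each corner $[a,b]$ of $\de_t$,}
    \]
    such that an odd number of the spectra $z^t$ lie in
    $(\Z+\frac12)^n$ and the others lie in $\Z^n$.
  \end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(b) follows by doubling tableaux as in
\cite{BS}. The converse says that, for a feasible triple, if any
increasing tableau contributes to $c^{\nu^2}_{\la^2,\mu^2}$, then a
symmetric one does.

Theorem~\ref{thm:main} leaves the converse open for the Cayley plane
and the Freudenthal variety. We also do not know if the integrality
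condition in (c) can be dropped; Remark~\ref{rmk:real} shows that
dropping it changes the bound by at most $3/2$.

The starting point of the proof is that $c^\nu_{\la,\mu}$ is the
dimension of $H^0(Y,K_Y+H)$, where $Y$ is a general intersection of
three Schubert varieties. A certificate produces a section. In the
other direction we view a resolution of $Y$, in type A, as a Quot
scheme on a weighted projective line. A holomorphic form of top degree
forces a general quotient and a twist of a general subsheaf to have
subquotients of the same class. Our main tool states that there is a
\emph{unique} maximal such class. For doubled shapes this class must
therefore be self-dual, which gives a certificate for the orthogonal
group.

Several ingredients have predecessors. The construction of sections
from invariants of $L$ follows Belkale \cite{Be} and Belkale and Kumar
\cite{BK1}. Our treatment of general sheaves is modeled on Schofield's
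theory of general quiver representations \cite{Sc}, and the uniqueness
theorem is an analogue of a matching theorem of Mendelsohn and Dulmage
\cite{MD}. We describe the diagonal of a Quot scheme in the manner of
Ellingsrud and Str{\o}mme \cite{ES} and use it as in Bloch and
Srinivas \cite{BlS}.

Section~\ref{sec:adjoint} proves that certificates are sufficient and
treats quadrics. Section~\ref{sec:horn} translates certificates into
Horn inequalities. The uniqueness theorem is proved in
Section~\ref{sec:sheaves} and applied to Quot schemes in
Section~\ref{sec:forms}. Sections \ref{sec:typeA} and \ref{sec:og}
construct certificates for Grassmannians of type A and for maximal
orthogonal Grassmannians.

\section{Adjoint divisors on intersections of Schubert varieties}
\label{sec:adjoint}

\subsection{Schubert varieties}

Fix a Borel subgroup $B\subset P$. As in \cite[\S2]{BS}, $\La_X$ is
the set of coroots $\theta$ with $\langle\omega,\theta\rangle=1$, and
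$\height(\theta)=\langle\rho,\theta\rangle$. A straight shape $\de$ is
the set of inversions of a minimal coset representative $w_\de$, and
$X(\de)=\ov{Bw_\de P}/P=X_{\de^\vee}$ has dimension $|\de|$. Its
Schubert divisors are the varieties
$D_\theta=X(\de\smallsetminus\{\theta\})$ given by the corners
$\theta$ of $\de$.

Let $U(\de)\subset X(\de)$ be the union of the Schubert cells of
codimension at most one. Since $X(\de)$ is normal, $U(\de)$ is smooth,
and the birational map $\ov{Bw_\de B}/B\to X(\de)$ is an isomorphism
over $U(\de)$. We obtain a lift $\iota:U(\de)\to G/B$. Let $\cL_\chi$
be the line bundle on $G/B$ given by a weight $\chi$, normalized so
that dominant weights give globally generated bundles. Chevalley's
formula and the formula for the canonical divisor of a Schubert
variety \cite{Ra} give the linear equivalences
\begin{equation}\label{eqn:divisors}
  \iota^*\cL_\chi\sim\sum_\theta\langle\chi,\theta\rangle D_\theta
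  \qquad\text{and}\qquad
  K_{U(\de)}\sim-\sum_\theta(\height(\theta)+1)D_\theta .
\end{equation}

\subsection{Structure constants}

Let $g_1,g_2,g_3\in G$ be general and set $Y=\bigcap_tg_tX(\de_t)$.
Then $Y$ is non-empty if and only if $(\la,\mu,\nu)$ is feasible. In
this case $Y$ has pure dimension $d=|\nu|-|\la|-|\mu|$ and rational
singularities, and
$[\cO_Y]=\cO_\la\cdot\cO_\mu\cdot\cO_{\nu^\vee}$ \cite{Br}. The open
subset $Y^\circ=\bigcap_tg_tU(\de_t)$ is a transversal intersection
whose complement in $Y$ has codimension at least two.

\begin{lemma}\label{lem:adjoint}
  We have $c^\nu_{\la,\mu}=\dim H^0(Y,K_Y+H)
  =\dim H^0(Y^\circ,K_{Y^\circ}+H)$.
\end{lemma}
\begin{proof}
  The dual class of $\cO_\nu$ is $[\cO_X(-H)]\cdot\cO_{\nu^\vee}$ by
  \cite[Thm.~4.2]{BS}, so $c^\nu_{\la,\mu}=(-1)^d\chi(Y,\cO_Y(-H))$.
  Since $Y$ has rational singularities, the Kawamata-Viehweg theorem
  gives $H^i(Y,\cO_Y(-H))=0$ for $i<d$. The lemma follows from Serre
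  duality and the normality of $Y$.
\end{proof}

\begin{prop}\label{prop:sufficient}
  If $(\la,\mu,\nu)$ is feasible and has a certificate, then
  $c^\nu_{\la,\mu}\neq0$.
\end{prop}
\begin{proof}
  For an $L$-dominant weight $\chi$, let $\cV_\chi$ be the direct
  image of $\cL_\chi$ on $X$. Property (2) of the certificate implies
  that $\cV_{\chi_0}$ is a direct summand of
  $\bigotimes_t\cV_{\chi_t}$ and that $\cV_{\chi_0}((2N+1)H)$ is
  globally generated. The three lifts $\iota_t:Y^\circ\to G/B$ define
  an evaluation map
  \[
  \varphi:\cV_{\chi_0}|_{Y^\circ}\longrightarrow
  \textstyle\bigotimes_t\iota_t^*\cL_{\chi_t}.
  \]
  We claim that $\varphi\neq0$. The variety of tuples
  $(y,g_1,g_2,g_3)$ with $y\in\bigcap_tg_tU(\de_t)$ is irreducible,
  and it dominates $G^3$ by feasibility. It is therefore enough to
  find one tuple for which $\varphi$ is non-zero at $y$. The fiber of
  $\cV_{\chi_0}$ at $y$ is a non-zero space of sections of a line
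  bundle on $(P/B)^3$, and $\varphi$ evaluates these sections at
  $(\iota_1(y),\iota_2(y),\iota_3(y))$. This point can be moved
  anywhere in $(P/B)^3$ by multiplying each $g_t$ with an element of
  the stabilizer of $y$. This proves the claim.

  Let $D_{t,\theta}=Y^\circ\cap g_tD_\theta$ for each corner $\theta$
  of $\de_t$. By the claim and (\ref{eqn:divisors}), the divisor
  $E=(2N+1)H+\sum\langle\chi_t,\theta\rangle D_{t,\theta}$ has a
  non-zero section on $Y^\circ$. Adjunction gives
  $K_{Y^\circ}\sim2NH-\sum(\height(\theta)+1)D_{t,\theta}$, hence
  \[
  K_{Y^\circ}+H\ \sim\ E+\sum_{t,\theta}
  \bigl(-1-\langle\chi_t+\rho,\theta\rangle\bigr)D_{t,\theta}.
  \]
  The sum is effective by property (1), so Lemma~\ref{lem:adjoint}
  applies.
\end{proof}

\begin{cor}\label{cor:height}
  Let $X$ be any minuscule variety, and let $h_t$ be the largest
  height of a box of $\de_t$, with $h_t=0$ if $\de_t$ is empty. If
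  $(\la,\mu,\nu)$ is feasible and $\sum_t(h_t+1)\leq2N+1$, then
  $c^\nu_{\la,\mu}\neq0$.
\end{cor}
\begin{proof}
  The weights $\chi_t=-(h_t+1)\omega$ form a certificate.
\end{proof}

\subsection{Quadrics}\label{sec:quadric}

Let $X=Q^{2n}$, so that $N=2n$, and assume that
$c^\nu_{\la,\mu}\neq0$. If $|\de_t|\leq n$, then $X(\de_t)$ is a
linear space and $h_t=|\de_t|$. Otherwise $X(\de_t)$ is a linear
section of $X$ and $h_t=|\de_t|-1$. If exactly $f$ of the three
varieties are linear spaces, then $\sum_t(h_t+1)=2N+d+f$.

If $f=0$, then $Y$ is a quadric and Lemma~\ref{lem:adjoint} forces
$d\leq1$. If $f=1$, then $Y$ is a linear space and $d=0$. In both
cases Corollary~\ref{cor:height} provides a certificate. If $f\geq2$,
then after permuting the shapes we have $|\de_1|=n$,
$\de_2=\de_1^\vee$, and $\de_3=\La_X$. Use standard coordinates
$\epsilon_0,\dots,\epsilon_n$ with $\omega=\epsilon_0$. For $t=1,2$
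the corner of $\de_t$ is $\epsilon_0\pm\epsilon_n$, and we set
\[
\chi_t=-(n+\tfrac12)\epsilon_0+
\tfrac12(\epsilon_1+\dots+\epsilon_{n-1}\mp\epsilon_n),
\qquad\chi_3=-2n\,\epsilon_0 .
\]
The signs for $t=1$ and $t=2$ agree if and only if $n$ is even, so the
two half-spin modules are dual. We may therefore take
$\chi_0=-(4n+1)\epsilon_0$. This proves Theorem~\ref{thm:main} for
quadrics.

\section{Horn inequalities}\label{sec:horn}

Let $x=(x^1,x^2,x^3)$ be a triple of weakly decreasing sequences in
$\Z^k$ and let $\sigma\in\Z$. We say that $x$ is
\emph{$\sigma$-bounded} if the tensor product of the corresponding
irreducible $\GL_k$-modules has a component whose highest weight has
all entries at most $\sigma$. An index $a$ is a \emph{jump} of a
subspace $U\subset\C^k$ for a complete flag $F_\bullet$ if
$U\cap F_a\neq U\cap F_{a-1}$.

\begin{thm}[Friedland, Fulton]\label{thm:fulton}
  The triple $x$ is $\sigma$-bounded if and only if there exist
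  Hermitian matrices $A_t$ with spectra $x^t$ such that
  $A_1+A_2+A_3\leq\sigma I$. These conditions hold if there exist
  three complete flags in $\C^k$ such that every subspace $U$
  satisfies
  \begin{equation}\label{eqn:horn}
    \sum_{t=1}^3\ \sum_{a\text{ a jump of $U$ for flag }t}x^t_a
    \ \leq\ \sigma\dim U .
  \end{equation}
\end{thm}

This restates the results of \cite{Fr,Fu}, which build on
\cite{Kl,KT}. Indeed, (\ref{eqn:horn}) implies the Horn inequality of
every triple of Schubert classes with non-zero product. By \cite{Fu}
these inequalities are equivalent to the existence of the matrices,
and also to the existence of a component of highest weight $\eta$ in
the product of the first two modules with
$\eta_a+x^3_{k+1-a}\leq\sigma$ for all $a$. The product of this
component with the third module contains the module of extremal weight
$(\eta_a+x^3_{k+1-a})_a$ by \cite{PRV}. Conversely, any highest weight
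in the triple product is the spectrum of a sum $A_1+A_2+A_3$ by
\cite{Kl}.

For $X=\Gr(k,N)$ we set $l=N-k$. The box $[a,b]$ is the coroot
$\epsilon_{k+1-a}-\epsilon_{k+b}$, of height $a+b-1$. We write an
$L$-dominant weight as $(-x_k,\dots,-x_1,y_1,\dots,y_l)$, with $x$ and
$y$ weakly decreasing. Definition~\ref{def:cert} shows that a
certificate is provided by the following data.

\medskip\noindent{\bf(A)} A $\sigma$-bounded triple $x$ in $\Z^k$, a
$\sigma'$-bounded triple $y$ in $\Z^l$, and integers $c_1,c_2,c_3$,
such that $\sigma+\sigma'+\sum_tc_t\leq2N+1$ and
$x^t_a+y^t_b+c_t\geq a+b$ for each corner $[a,b]$ of $\de_t$.
\medskip

For $X=\OG(n,2n+1)$ we have $N=2n$. The box $[a,b]$ is the coroot
$\epsilon_{n+1-a}+\epsilon_{n+1-b}$, again of height $a+b-1$, and $L$
is a double cover of $\GL_n$. An $L$-dominant weight has the form
$(-z_n,\dots,-z_1)$, where $z$ is weakly decreasing and lies in $\Z^n$
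or $(\Z+\frac12)^n$. By writing $z^t_a=x^t_a+c_t/2$, we see that a
certificate exists if and only if the following data exist.

\medskip\noindent{\bf(B)} A $\sigma$-bounded triple $x$ in $\Z^n$ and
integers $c_1,c_2,c_3$, such that $2\sigma+\sum_tc_t\leq2N+1$ and
$x^t_a+x^t_b+c_t\geq a+b$ for each corner $[a,b]$ of $\de_t$.
\medskip

Thus (B) is the special case $x=y$ of (A) for the doubled shapes. The
average of $x$ and $y$ in an arbitrary solution of (A) satisfies the
required linear inequalities, but it need not be a weight of the spin
group. The next two sections provide a canonical construction, for
which no averaging is needed.

\section{Common subquotients of general sheaves}\label{sec:sheaves}

\subsection{Weighted projective lines}

Let $\bX$ be a weighted projective line with $m$ marked points
$o_1,\dots,o_m$, each of weight $N$. We recall some standard facts
\cite{GL,CB}. The category of coherent sheaves on $\bX$ is noetherian
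and hereditary and has a tilting bundle. Tensoring with the canonical
bundle is an autoequivalence $\tau$ with
\[
\Ext^1(E,F)\cong\Hom(F,\tau E)^* .
\]
Rank and degree are additive functions on the finitely generated group
$K(\bX)$, and non-zero torsion sheaves have positive degree.

A torsion-free sheaf, or \emph{bundle}, is the same as a vector bundle
$E$ on $\bP^1$ with filtrations
$0=E_{t,0}\subset E_{t,1}\subset\dots\subset E_{t,N}=E|_{o_t}$ of its
fibers at the marked points. Morphisms preserve the filtrations. We
let $e(E)$ denote the degree of the underlying bundle on $\bP^1$. A
subsheaf with torsion-free quotient is a subbundle with the induced
filtrations. A morphism $F\to\tau E$ of bundles is a map
$F\to E\otimes\Omega_{\bP^1}(o_1+\dots+o_m)$ whose residues send
$F_{t,j}$ into $E_{t,j-1}$.

The dual bundle $E^\vee$ is filtered by
$(E^\vee)_{t,j}=(E_{t,N-j})^\perp$. This duality is given by taking
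homomorphisms to a fixed line bundle on $\bX$. In particular, an
injection $F\to\tau E$ of bundles of equal rank transposes to an
injection $E^\vee\to\tau(F^\vee)$, and the two cokernels have the same
degree.

\subsection{General sheaves}\label{sec:general}

A \emph{class} will mean the class in $K(\bX)$ of some coherent sheaf.
The stack $\cM_\bx$ of sheaves of class $\bx$ is smooth, because
$\Ext^2$ vanishes. It is also connected, and hence irreducible. In
fact, any two sheaves of class $\bx$ contain a common sum of
sufficiently negative line bundles with torsion quotients. Splitting
extensions reduces the claim to semisimple torsion sheaves, for which
it holds because the sum of the $N$ simple sheaves at a marked point
deforms to a simple sheaf at an ordinary point.

Write $\by\into\bx$ if \emph{every} sheaf of class $\bx$ has a
subsheaf of class $\by$, and write $\bx\onto\bz$ if
$\bx-\bz\into\bx$. These relations are transitive, and
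\begin{equation}\label{eqn:add}
  \by\into\bx\ \text{ and }\ \by'\into\bx-\by
  \quad\Longrightarrow\quad\by+\by'\into\bx .
\end{equation}
Call a sheaf $E$ \emph{generic} if $[F]\into[E]$ for all subsheaves
$F\subset E$. Since Quot schemes are proper and there are countably
many classes, a very general sheaf of any class is generic.

The stack of pairs $F\subset E$ of classes $\by$ and $\bx$ is a vector
bundle stack over $\cM_\by\times\cM_{\bx-\by}$, so it is smooth and
irreducible. The same is true for longer flags. The differential of
its projection to $\cM_\bx$ has cokernel $\Ext^1(F,E/F)$. As in
\cite{Sc}, generic smoothness has the following consequences.

\smallskip\noindent(i) We have $\by\into\bx$ if and only if
$\Ext^1(F,F')=0$ for general sheaves $F$ and $F'$ of classes $\by$ and
$\bx-\by$.

\smallskip\noindent(ii) In this case, if $E$ is very general, then its
subsheaves of class $\by$ form a smooth projective scheme, with
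$\Ext^1(F,E/F)=0$ and tangent space $\Hom(F,E/F)$ at every point. At a
very general point of any component, the pair $(F,E/F)$ is very
general.
\smallskip

Let $\tor(\bx)$ be the largest degree of a torsion class
$\by\into\bx$. This number is at most the degree of the torsion
subsheaf of any sheaf of class $\bx$, with equality for a generic
sheaf. If $\by\into\bx$ is a torsion class, then (\ref{eqn:add}) gives
\begin{equation}\label{eqn:tor}
  \tor(\bx)\geq\deg(\by)+\tor(\bx-\by).
\end{equation}

\subsection{The maximal common class}

\begin{defn}
  A class $\bi$ is \emph{common} to a pair of classes $(\bq,\bn)$ if
  $\bq\onto\bi$ and $\bi\into\bn$. It is \emph{maximal} if in addition
  no non-zero class is common to $(\bq-\bi,\bn-\bi)$.
\end{defn}

The image of a morphism between generic sheaves has a common class.
However, the definition does not require the quotient and the subsheaf
to be isomorphic. If $\bi$ is common to $(\bq,\bn)$ and $\bi'$ is
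common to $(\bq-\bi,\bn-\bi)$, then $\bi+\bi'$ is common to
$(\bq,\bn)$. Since sheaves are noetherian, it follows that for every
common class $\bi$ there is a class $\bi'$ common to
$(\bq-\bi,\bn-\bi)$ such that $\bi+\bi'$ is maximal.

\begin{thm}\label{thm:unique}
  Every pair of classes $(\bq,\bn)$ has exactly one maximal common
  class.
\end{thm}
\begin{proof}
  We use induction on $(\rk\bq+\rk\bn,\ \tor(\bq)+\tor(\bn))$, ordered
  lexicographically. Let $\bi_1$ and $\bi_2$ be maximal. In a very
  general sheaf of class $\bn$, choose subsheaves $I_1,I_2$ of classes
  $\bi_1,\bi_2$. In a very general sheaf $Q$ of class $\bq$, choose
  subsheaves $K_1,K_2$ of classes $\bq-\bi_1,\bq-\bi_2$. By (ii) we
  may assume that these four subsheaves and the four quotients are
  generic. Set $\bw=[I_1\cap I_2]$ and $\bv=[Q/(K_1+K_2)]$. Genericity
  gives
  \[
  \bw\into\bi_2,\qquad\bi_2\onto\bv,\qquad
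  \bi_2-\bw\into\bn-\bi_1,\qquad\bq-\bi_1\onto\bi_2-\bv .
  \]
  Since $\bi_1$ is maximal, the last two relations show that no
  non-zero class is common to $(\bi_2-\bv,\bi_2-\bw)$.

  Let $I$ be a very general sheaf of class $\bi_2$. Choose generic
  subsheaves $K,W\subset I$ of classes $\bi_2-\bv$ and $\bw$, with
  generic quotients. The class of the image of $K\to I/W$ is common to
  $(\bi_2-\bv,\bi_2-\bw)$, so $K\subset W$. The sheaf $W/K$ is a
  quotient of $W$ and a subsheaf of $I/K$. Its class
  $\bz_2=\bw+\bv-\bi_2$ is therefore common to $(\bw,\bv)$. It is
  maximal, because $(\bw-\bz_2,\bv-\bz_2)=(\bi_2-\bv,\bi_2-\bw)$. By
  symmetry, $\bz_1=\bw+\bv-\bi_1$ is also a maximal common class of
  $(\bw,\bv)$.

  If $\bv=\bq$, then $K_1=K_2=0$ and $\bi_1=\bi_2$. Otherwise
  $(\bw,\bv)$ precedes $(\bq,\bn)$ in our order. Indeed, we have
  $\bw\into\bn$ and $\bq\onto\bv$. If the sum of the ranks does not
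  drop, then $\bq-\bv$ is a non-zero torsion class, so
  $\tor(\bv)<\tor(\bq)$ by (\ref{eqn:tor}), while
  $\tor(\bw)\leq\tor(\bn)$. The induction hypothesis gives
  $\bz_1=\bz_2$, hence $\bi_1=\bi_2$.
\end{proof}

\begin{cor}\label{cor:selfdual}
  Let $S$ be a very general bundle of some class, and let $\bi$ be the
  maximal common class of $(\bq,\bn)=([S^\vee],[\tau S])$. Let
  $J\subset S$ be a very general subsheaf of class $\tau^{-1}\bi$,
  with saturation $\ov J$. Then $[\ov J{}^\vee]=\bi$.
\end{cor}
\begin{proof}
  Set $\bi'=[\ov J{}^\vee]$ and $I=\tau J$. The generic sheaf $S^\vee$
  has the quotient $\ov J{}^\vee$, so $\bq\onto\bi'$. The sheaf $I$ is
  a very general bundle of class $\bi$. The inclusion $I\to\tau\ov J$
  transposes to an injection $\ov J{}^\vee\to\tau(I^\vee)$, so
  $\bi'\into\bx:=[\tau(I^\vee)]$. Moreover, $\bx-\bi'$ is a torsion
  class of degree $\deg(\ov J/J)=\tor(\bn-\bi)$.

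  A very general quotient of $S^\vee$ of class $\bi$ is a bundle.
  Dualizing it and applying $\tau$ gives a subbundle of $\tau S$ of
  class $\bx$, and this subbundle has a subsheaf of class $\bi'$. We
  deduce that $\bi'\into\bn$ and that
  \[
  \tor(\bn-\bi')\leq\deg(\bx-\bi')=\tor(\bn-\bi).
  \]
  In particular $\bi'$ is common to $(\bq,\bn)$. It can be enlarged to
  a maximal common class, which is $\bi$ by Theorem~\ref{thm:unique}.
  Thus $\bi-\bi'\into\bn-\bi'$. This class has rank zero, so
  (\ref{eqn:tor}) and the displayed inequality imply that it is zero.
\end{proof}

\section{Holomorphic forms on Quot schemes}\label{sec:forms}

Let $\bs$ and $\bq$ be classes such that $\bs\into\bs+\bq$. Let
$Z(\bs,\bq)$ denote the smooth projective scheme of subsheaves of
class $\bs$ in a very general sheaf $M$ of class $\bs+\bq$. By a
\emph{top form} we mean a non-zero section of the canonical bundle.

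\begin{lemma}\label{lem:diagonal}
  If $Z=Z(\bs,\bq)$ has positive dimension and has a top form, then
  some non-zero class is common to $(\bq,\tau\bs)$.
\end{lemma}
\begin{proof}
  Let $d=\dim Z$, and let $\Sigma\subset Z\times Z$ be the closed set
  of pairs $(S_1,S_2)$ with $\Ext^1(S_1,M/S_2)\neq0$. Let
  $\xi\in K(Z\times Z)$ be the class of the complex with fibers
  $\operatorname{RHom}(S_1,M/S_2)$. Outside $\Sigma$ this complex is a
  vector bundle of rank $d$, and the composite $S_1\to M\to M/S_2$ is
  a section whose zero scheme is the diagonal $\Delta$. It follows
  that
  \[
  [\Delta]=c_d(\xi)+[\Gamma]
  \]
  for some $d$-cycle $\Gamma$ supported on $\Sigma$.

  Since $\bX$ has a tilting bundle, we have
  $K(\bX\times Z)=K(\bX)\otimes K(Z)$. Hence $\xi$ is a sum of
  exterior products, and $c_d(\xi)$ is a rational linear combination
  of exterior products of algebraic classes. Such correspondences act
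  as zero on $H^{d,0}(Z)$, because $d>0$. So does any $d$-dimensional
  subvariety of $Z\times Z$ whose image under one of the projections
  has dimension less than $d$. Since $\Delta$ acts as the identity,
  some component of $\Gamma$ dominates a component of $Z$ under both
  projections.

  At a very general point $(S_1,S_2)$ of this component, the sheaves
  $S_1$ and $M/S_2$ are both generic by (ii). Serre duality provides a
  non-zero morphism $M/S_2\to\tau S_1$, and the class of its image is
  common to $(\bq,\tau\bs)$.
\end{proof}

\begin{thm}\label{thm:forms}
  Assume that $Z(\bs,\bq)$ has a top form. Let $\bi=\tau\bj$ be the
  maximal common class of $(\bq,\tau\bs)$, and set $\bb=\bs-\bj$ and
  $\br=\bq-\bi$. Then
  \[
  \Hom(S,R)=0\qquad\text{and}\qquad\Hom(B,Q)=0
  \]
  for general sheaves $S,Q,B,R$ of classes $\bs,\bq,\bb,\br$.
\end{thm}
\begin{proof}
  No non-zero class is common to $(\br,\tau\bb)$. Therefore
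  $\Ext^1(B,R)=\Hom(R,\tau B)^*=0$, so $\bb\into\bb+\br$ by (i). We
  claim that $Z(\bb,\br)$ has a top form.

  Let $\cF$ be the scheme of flags $J\subset S\subset K\subset M$
  whose successive quotients have classes $\bj,\bb,\br,\bi$. It is
  smooth and projective because $M$ is very general, and it surjects
  onto $Z=Z(\bs,\bq)$ because $\bj\into\bs$ and $\bq\onto\bi$. Choose
  a component of $\cF$ that dominates a component of $Z$ with a top
  form, and take a very general point of it. The stack of all flags
  with the given classes is irreducible and dominates
  $\cM_{\bb+\br}$, so $K/J$ is very general at this point. The fiber
  through this point of the map that forgets $S$ is thus a copy of
  $Z(\bb,\br)$.

  Let $Z'$ be the component of this fiber that contains our point. Its
  normal bundle in $\cF$ is trivial. The map $\cF\to Z$ embeds $Z'$
  and is submersive at the chosen point. Hence the normal bundle
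  $N_{Z'/Z}$ is generated at this point by global sections. It follows
  that $K_{Z'}=K_Z|_{Z'}\otimes\det N_{Z'/Z}$ has a non-zero section,
  as claimed.

  Lemma~\ref{lem:diagonal} now shows that $Z(\bb,\br)$ has dimension
  zero, that is, $\Hom(B,R)=0$. Let $J$ be general of class $\bj$.
  Since $\br\into\bq$ and $\bj\into\bs$, it follows from (i) that
  \[
  \Hom(J,R)=\Ext^1(R,\tau J)^*=0\quad\text{and}\quad
  \Hom(B,\tau J)=\Ext^1(J,B)^*=0 .
  \]
  The theorem therefore holds for $S=J\oplus B$ and $Q=R\oplus\tau J$,
  and by semicontinuity for general $S$ and $Q$.
\end{proof}

\section{Grassmannians of type A}\label{sec:typeA}

\subsection{Schubert conditions as classes}\label{sec:classes}

Let $X=\Gr(k,N)$ and $l=N-k$, and let $\de_1,\dots,\de_m$ be Young
diagrams in the $k\times l$ rectangle. For each $t$ set
$p_{t,a}=(\de_t)_a+k+1-a$, so that $p_{t,1}>\dots>p_{t,k}$. Let
$p'_{t,1}<\dots<p'_{t,l}$ be the remaining integers in $[1,N]$. If
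$[a,b]$ is a corner of $\de_t$, then $p_{t,a}=p'_{t,b}+1$.

Let $\bs$ be the class of a trivial bundle of rank $k$ whose
filtration at $o_t$ increases by one dimension at each index
$p_{t,a}$. Define $\bq$ of rank $l$ in the same way, using the indices
$p'_{t,b}$. A general sheaf $M$ of class $\bs+\bq$ is the trivial
bundle with fiber $\C^N$, equipped with $m$ general complete flags. A
subsheaf of degree zero in a trivial bundle on $\bP^1$ is constant. A
subsheaf of $M$ of class $\bs$ is therefore a point $S\in X$ together
with flags $S_{t,j}\subset S\cap M_{t,j}$ of the prescribed
dimensions. In other words, $Z(\bs,\bq)$ is the fiber product over $X$
of the standard resolutions of general translates of the varieties
$X(\de_t)$. It is a resolution of their intersection, and the two have
the same top forms because the intersection has rational
singularities.

\begin{lemma}\label{lem:lines}
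  Let $m=3$ and assume that $c^\nu_{\la,\mu}\neq0$. If $S$ and $Q$ are
  general of classes $\bs$ and $\bq$, then no morphism $S\to Q$ has
  rank one.
\end{lemma}
\begin{proof}
  Otherwise $Y$ has a tangent vector of rank one at a general point of
  each component. Such a vector is tangent to a line in $X$. This line
  lies in $Y$, because Schubert varieties are linear sections of $X$.
  The strict transform $C$ in $Z=Z(\bs,\bq)$ of a line through a very
  general point is a free rational curve, so
  $(K_Z+H)\cdot C\leq-1$. Hence $H^0(Y,K_Y+H)=H^0(Z,K_Z+H)=0$,
  contrary to Lemma~\ref{lem:adjoint}.
\end{proof}

\subsection{Bounded triples}

In this subsection we use three marked points. Let $S$ be a trivial
bundle of class $\bs$, and let $R$ be a bundle whose underlying bundle
is contained in a trivial bundle. Define
\begin{equation}\label{eqn:weights}
  x^t_a=\dim R_{t,p_{t,a}}\qquad\text{and}\qquad\sigma=2\rk R-e(R).
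\end{equation}
Each sequence $x^t$ is weakly decreasing. We say that $a$ is a
\emph{free index} of $x^t$ if lowering the single entry $x^t_a$ by one
produces a $\sigma$-bounded triple of weakly decreasing sequences.

\begin{lemma}\label{lem:bounded}
  {\rm(a)} If $\Hom(S,R)=0$, then $x$ is $\sigma$-bounded.

  \noindent{\rm(b)} If $\Hom(S,R)$ is spanned by a morphism of rank at
  least two, then each sequence $x^t$ has a free index, and one of the
  three sequences has two free indices.
\end{lemma}
\begin{proof}
  Let $S'$ be a constant quotient of $S$ of rank $r$, with the induced
  filtrations. Call $a$ a jump of $S'$ at $o_t$ if
  $S'_{t,p_{t,a}}\neq S'_{t,p_{t,a}-1}$. These are the jumps of the
  dual subspace in the sense of Section~\ref{sec:horn}. The maps
  between the underlying bundles of $S'$ and $R$ form a space of
  dimension at least $r(\rk R+e(R))$, and each jump $a$ at $o_t$
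  imposes at most $\rk R-x^t_a$ linear conditions. Therefore
  \begin{equation}\label{eqn:count}
    \sum_t\sum_{\text{jumps }a}x^t_a-r\sigma\ \leq\ \dim\Hom(S',R)
    \ \leq\ \dim\Hom(S,R).
  \end{equation}
  Part (a) follows from this and Theorem~\ref{thm:fulton}.

  For (b), let $\eta$ span $\Hom(S,R)$. It is a constant map, so its
  image is a constant quotient $S_0$ of $S$, of rank at least two.
  Divide the indices of each $x^t$ into blocks on which $x^t_a$ is
  constant. The space $\Hom(S,R)$ depends only on the partial flags
  formed by the largest subspace $S_{t,p_{t,a}}$ of each block. We
  replace the flags of $S$ by general refinements of these partial
  flags. Then, whenever a block contains a jump of $S_0$, its largest
  index $a$ is a jump of $S_0$.

  Any such index $a$ is free. In fact, lowering $x^t_a$ keeps $x^t$
  weakly decreasing. The left side of (\ref{eqn:count}) is at most
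  one, and if it equals one, then $\eta$ factors through $S'$. In this
  case $S_0$ is a quotient of $S'$, so $a$ is a jump of $S'$. The
  lowered triple thus satisfies (\ref{eqn:horn}).

  At each marked point, at least one block contains a jump of $S_0$.
  Suppose that there is only one such block at each point. Then every
  subspace in the three partial flags maps either to zero or onto
  $S_0$. Composing with any linear endomorphism of $S_0$ therefore
  turns $\eta$ into another element of $\Hom(S,R)$. This is
  impossible, since $\rk S_0\geq2$.
\end{proof}

\subsection{Construction of certificates}

\begin{prop}\label{prop:data}
  Assume that $c^\nu_{\la,\mu}\neq0$ on $\Gr(k,N)$. Then there exist
  two pairs of bundles, each satisfying the hypothesis of part
  {\rm(a)} or {\rm(b)} of Lemma~\ref{lem:bounded}, with associated
  data $(x,\sigma)$ in $\Z^k$ and $(y,\sigma')$ in $\Z^l$, as well as
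  integers $c_1,c_2,c_3$, such that the following hold.
  \begin{enumerate}
  \item We have $x^t_a+y^t_b+c_t\geq a+b$ for each corner $[a,b]$ of
    $\de_t$.
  \item The number $T=\sigma+\sigma'+\sum_tc_t$ is at most $2N+1$. If
    one of the pairs is in case {\rm(b)}, then $T\leq2N$.
  \item If $k=l$ and the shapes $\de_t$ are symmetric, then $x=y$ and
    $\sigma=\sigma'$.
  \end{enumerate}
\end{prop}
\begin{proof}
  If $d=0$, then set $m=3$. If $d>0$, then set $m=4$ and let $\de_4$
  be the rectangle with the box $[k,l]$ removed, so that $X(\de_4)$ is
  a hyperplane section of $X$. A non-zero section of $K_Y+H$ restricts
  to a top form on the intersection of $Y$ with a general translate of
  this hyperplane. In both cases $Z(\bs,\bq)$ therefore has a top
  form, and Theorem~\ref{thm:forms} applies.

  Choose independent very general pairs $J\subset S$ and $R\subset Q$
  of classes $\bj,\bs$ and $\br,\bq$. Let $\ov J$ be the saturation of
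  $J$, and set $\ov B=S/\ov J$, $I=Q/R$, and $h=\rk J$. The general
  sheaf $I$ has the class of the bundle $\tau J$, so it is a bundle.
  Theorem~\ref{thm:forms} gives $\Hom(S,R)=0$ and $\Hom(\ov B,Q)=0$.
  Our two pairs are $(S,R)$ and $(Q^\vee,\ov B{}^\vee)$, with the
  filtrations at $o_4$ forgotten if $m=4$. Their data
  (\ref{eqn:weights}) are
  \begin{align*}
    x^t_a&=\dim R_{t,p_{t,a}},&\sigma&=2(l-h)+e(I),\\
    y^t_b&=k-h-\dim\ov B_{t,p'_{t,b}-1},&\sigma'&=2(k-h)-e(\ov J).
  \end{align*}
  For $1\leq t\leq m$ set
  \[
  u_t=\max_{1\leq j\leq N}
  \bigl(\dim I_{t,j}-\dim\ov J_{t,j-1}\bigr)
  \qquad\text{and}\qquad c_t=h+u_t .
  \]
  The inclusion $\tau J\to\tau\ov J$ is a generically invertible map
  from a bundle with the numerical invariants of $I$ to
  $\ov J\otimes\Omega_{\bP^1}(o_1+\dots+o_m)$. Its residue at $o_t$
  has corank at least $u_t$, so its determinant vanishes there to
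  order at least $u_t$. It follows that
  \begin{equation}\label{eqn:det}
    u_1+\dots+u_m\leq e(\ov J)-e(I)+(m-2)h .
  \end{equation}

  Let $[a,b]$ be a corner of $\de_t$ and set $j=p'_{t,b}$. Then
  $p_{t,a}=j+1$, the space $Q_{t,j+1}$ has dimension $b$, and
  $S_{t,j-1}=S_{t,j}$ has dimension $k-a$. We obtain
  \[
  x^t_a+y^t_b=(b-\dim I_{t,j+1})+(a-h+\dim\ov J_{t,j})
  \geq a+b-c_t ,
  \]
  which proves (1).

  By definition we have $T=2N-h+e(I)-e(\ov J)+u_1+u_2+u_3$. If $m=3$,
  then (\ref{eqn:det}) gives $T\leq2N$, and both pairs are in case
  (a). Assume that $m=4$, so that $T\leq2N+h-u_4$. At $o_4$, the
  filtration of $S$ increases at $l,l+2,\dots,N$ and that of $Q$
  increases at $1,\dots,l-1,l+1$. Set
  \[
  \varepsilon=\rk R-\dim R_{4,l}\in\{0,1\}\qquad\text{and}\qquad
  \varepsilon'=\dim\ov B_{4,l}\in\{0,1\}.
  \]
  The filtrations at $o_4$ impose at most $\varepsilon$ linear
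  conditions on a map $S\to R$, and at most $\varepsilon'$ conditions
  on a map $\ov B\to Q$. When these filtrations are forgotten, the two
  spaces of morphisms therefore have dimensions at most $\varepsilon$
  and $\varepsilon'$. Both are subspaces of $\Hom(S,Q)$ for three
  marked points, so they contain no element of rank one by
  Lemma~\ref{lem:lines}. Each pair is thus in case (a) or (b).
  Finally, the indices $j=l$ and $j=l+1$ in the definition of $u_4$
  give $u_4\geq h-1+\varepsilon$ and $u_4\geq h-1+\varepsilon'$. Hence
  $T\leq2N+1-\max(\varepsilon,\varepsilon')$, which proves (2).

  Under the assumption of (3), all $m$ shapes are symmetric, so
  $p'_{t,a}=N+1-p_{t,a}$ and $\bq=[S^\vee]$.
  Corollary~\ref{cor:selfdual} gives $[I]=[\ov J{}^\vee]$, hence
  $[R]=[\ov B{}^\vee]$. The two pairs have the same classes, and
  therefore the same data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Gr(k,N)$]
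  Assume that $c^\nu_{\la,\mu}\neq0$ and apply
  Proposition~\ref{prop:data}. If both pairs are in case (a), then we
  have the data (A). If exactly one pair is in case (b), then we lower
  its first sequence at a free index and raise $c_1$ by one. If both
  are in case (b), then we choose $t$ such that $x^t$ has two free
  indices, and let $b$ be a free index of $y^t$. Since $\de_t$ has at
  most one corner in column $b$, there is a free index $a$ of $x^t$
  such that $[a,b]$ is not a corner. We lower $x^t_a$ and $y^t_b$ by
  one and raise $c_t$ by one. In each case the corner inequalities are
  preserved and $T\leq2N+1$, so we obtain the data (A).
\end{proof}

\section{Maximal orthogonal Grassmannians}\label{sec:og}

Let $X=\OG(n,2n+1)$. Doubling commutes with Poincar\'e duality of
shapes, and every corner of a shifted shape is a corner of its
doubling.

\begin{prop}\label{prop:transfer}
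  If the constant $c^{\nu^2}_{\la^2,\mu^2}$ of $\Gr(n,2n)$ is
  non-zero, then $(\la,\mu,\nu)$ has a certificate for $X$.
\end{prop}
\begin{proof}
  Apply Proposition~\ref{prop:data} to the doubled shapes. By part (3)
  we obtain $x$, $\sigma$, and $c_1,c_2,c_3$ with
  $x^t_a+x^t_b+c_t\geq a+b$ for each corner $[a,b]$ of $\de_t$, and
  with $T=2\sigma+\sum_tc_t\leq2N+1$. If the pair that defines $x$ is
  in case (a) of Lemma~\ref{lem:bounded}, then these are the data (B).

  Otherwise $T\leq2N$, and some $x^t$ has two free indices. The shape
  $\de_t$ has at most one corner on the diagonal, so we can choose a
  free index $a$ such that $[a,a]$ is not a corner. Lowering $x^t_a$
  by one then decreases the left side of each corner inequality by at
  most one. After raising $c_t$ by one, we obtain the data (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:og} and of
  Theorem~\ref{thm:main} for $X$]
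  If an increasing tableau of shape $\nu/\la$ rectifies to the minimal
  increasing tableau of shape $\mu$, then its doubling rectifies to
  the minimal increasing tableau of shape $\mu^2$ \cite[\S7.1]{BS}.
  The Littlewood-Richardson rule of \cite{BS} therefore shows that (a)
  implies (b). By Proposition~\ref{prop:transfer}, (b) implies that a
  certificate exists. For a feasible triple, this implies (a) by
  Proposition~\ref{prop:sufficient}.

  It remains to compare (c) with the data (B). Given the data (B), we
  may increase $c_1$ until $2\sigma+\sum_tc_t=4n+1$. Then an odd
  number of the integers $c_t$ are odd, and Theorem~\ref{thm:fulton}
  gives matrices as in (c) with $z^t_a=x^t_a+c_t/2$. Conversely, given
  such matrices, write $z^t_a=x^t_a+c_t/2$ with $x^t\in\Z^n$ and
  $c_t\in\{0,1\}$. Then $\sigma=(4n+1-\sum_tc_t)/2$ is an integer, and
  $x$ is $\sigma$-bounded by the same theorem.
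\end{proof}

\begin{example}
  Let $n=4$, $\la=\mu=(2)$, and $\nu=(4,2)$. This triple is feasible.
  The corners $[a,b]$ of $\de_1=\de_2=(4,3,1)$ satisfy $a+b=6$, and
  those of $\de_3$ satisfy $a+b=5$. The scalar matrices $A_1=A_2=3I$
  and $A_3=\frac52I$ show that $c^\nu_{\la,\mu}\neq0$.

  Let $n=2$, $\la=\mu=(1)$, and $\nu=(2,1)$. This triple is also
  feasible, but the corner inequalities force the traces of
  $A_1,A_2,A_3$ to be at least $3,3,4$. Their sum cannot be bounded by
  $\frac92I$, so $c^\nu_{\la,\mu}=0$.
\end{example}

\begin{example}
  Feasibility does not follow from (b). If $\la=\mu=(3,1)$ and
  $\nu=(5,2)$, then $|\nu|<|\la|+|\mu|$. However, the doubled shapes
  $(3,2,1)$, $(3,2,1)$, and $(5,3,2,1,1)$ have a non-zero
  Littlewood-Richardson coefficient.
\end{example}

\begin{remark}\label{rmk:real}
  Suppose that $(\la,\mu,\nu)$ is feasible and that Hermitian matrices
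  with arbitrary real spectra satisfy the corner inequalities of
  Theorem~\ref{thm:og}(c) and $A_1+A_2+A_3\leq(2n-1)I$. Then
  $c^\nu_{\la,\mu}\neq0$. To see this, keep the eigenvectors and
  replace every eigenvalue $z$ by $\lfloor z\rfloor+\frac12$. Each
  matrix increases by at most $\frac12I$. Each sum $z^t_a+z^t_b$
  becomes an integer and decreases by less than one, so the corner
  inequalities are preserved. We do not know if the bound $2n-1$ can
  be replaced by $2n+\frac12$.
\end{remark}

\end{document}
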